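\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem*{theorem*}{\sc Theorem}
\numberwithin{equation}{section}

\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\ot}{\otimes}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\bar H}
\newcommand{\bP}{\bar P}
\newcommand{\cten}{\mathbin{\square}^{\bar H}}
\newcommand{\ls}[1]{\ell(#1)^{\langle1\rangle}}
\newcommand{\rs}[1]{\ell(#1)^{\langle2\rangle}}

\begin{document}

\title[Reductions of quantum principal bundles]
{Reductions of piecewise-cleft and locally trivial quantum principal bundles}
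\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajac, Rudnik and Zieli\'nski characterised, in terms of transition functions, the piecewise-trivial reductions of a principal $H$-comodule algebra along a Hopf ideal $J$. They assumed that $H$ is principal over $H/J$, and asked for a version of their theorem for locally trivial compact quantum principal bundles. We remove the assumption on $J$, allow cleft pieces, and solve their problem for every compact quantum group $G$ and every closed quantum subgroup $K$. These results come from one criterion valid for all principal comodule algebras. We also prove that transition functions detect all reducible locally trivial bundles exactly when $G\to G/K$ is locally trivial. Examples include a Borel reduction of the quantum-plane frame bundle, and a counterexample to the literal C*-algebraic transcription of the original theorem.
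\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

Equipping a principal bundle with a geometric structure usually amounts to shrinking its structure group. The classical way of doing so is to find charts whose transition functions lie in the smaller group. For quantum principal bundles, the basic tool has been a global one. The Hopf--Galois Reduction Theorem \cite{Gu,Scha} describes reductions along a Hopf ideal $J\subseteq H$ by equivariant algebra maps defined on the quantum homogeneous space ${}^{\co H/J}H$. From it, Hajac, Rudnik and Zieli\'nski derived a criterion in terms of charts \cite[Theorem~2.5]{HRZ}. If $H$ is a principal left $H/J$-comodule algebra, then a piecewise-trivial reduction exists exactly when, in some piecewise trivialisation, $J$ is killed by the transition functions and acts as zero on the pieces of the base.

This criterion has two limitations. First, the hypothesis on $J$ is an affineness condition on the homogeneous space, and it rules out Borel subgroups. The same hypothesis underlies the sheaf-theoretic treatment of reductions in \cite{FLP}. Second, piecewise triviality refers to finite closed coverings. Local triviality was defined for actions of compact quantum groups in \cite{GHTW}, and carrying the criterion over to that setting is singled out in \cite[Section~1]{HRZ} as a key problem. The closest C*-algebraic results known to us are due to Wagner \cite{Wa}. For free actions of classical compact groups, he characterises reducibility by a factorisation of the associated tensor functor and, for normal subgroups, by a central embedding. Both characterisations are global.

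We overcome both limitations. Our results, stated in full as Theorems~\ref{piecewise}, \ref{main} and~\ref{range}, can be summarised as follows.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item The reduction theorem of \cite{HRZ} holds without the principality of $H$ over $H/J$. It extends to cleft pieces if their cocycles are also required to vanish on $J$.
\item Let $K$ be a closed quantum subgroup of a compact quantum group $G$, defined by a Hopf ideal $J$. A compact quantum principal $G$-bundle with base $B$ has a $K$-reduction of local-triviality dimension at most $n$ if and only if it has a local trivialisation $\rho_0,\dots,\rho_n$ such that
\[
\rho_i(t\ot h\sw1)\,b\,\rho_j(t\ot Sh\sw2)=0
\qquad\text{for all } h\in J,\ b\in B \text{ and all } i,j.
\]
\item Every $K$-reducible locally trivial $G$-bundle has such a trivialisation, for some $n$, if and only if the $K$-action on $C(G)$ is locally trivial.
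\end{enumerate}
\end{theorem*}

For a general $J$, the homogeneous space may reduce to the scalars, so the Hopf--Galois Reduction Theorem cannot be used. We replace it in Section~2 by a criterion that assumes no triviality of any kind, and deduce~(1). Section~3 contains the proofs of (2) and~(3). Part~(2) also holds for the weak local-triviality dimension of \cite{GHTW}. For the strong one, we prove it only when $G$ is coamenable. Section~4 is devoted to examples.

\subsection{Principal comodule algebras and their reductions}

Algebras are unital, over a field $k$, and $\ot$ is the algebraic tensor product. Throughout, $H$ is a Hopf algebra with bijective antipode $S$, $J$ is a Hopf ideal, and $\pi\colon H\to\bH:=H/J$ is the quotient map. We assume that the antipode of $\bH$ is bijective, since this is part of the definition of a principal $\bH$-comodule algebra. Nothing else is assumed about~$J$.

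We write $\Delta(h)=h\sw1\ot h\sw2$ for comultiplications, $\delta(p)=p\sw0\ot p\sw1$ for right coactions, $*$ for convolution, and $\square$ for cotensor products. A \emph{morphism} of comodule algebras is a colinear unital algebra map.

Let $P$ be a right $H$-comodule algebra and $B:=P^{\co H}$. One calls $P$ \emph{principal} if the canonical map $P\ot_BP\to P\ot H$, $p\ot p'\mapsto pp'\sw0\ot p'\sw1$, is bijective, and the multiplication $B\ot P\to P$ has a left $B$-linear right $H$-colinear section. We use three known facts.
\begin{itemize}
\item[(F1)] $P$ is principal if and only if there is a linear map $\ell\colon H\to P\ot P$, written $\ell(h)=\ls h\ot\rs h$, such that $\ls h\rs h=\eps(h)$ and
\begin{align*}
\ls h\ot\delta(\rs h)&=\ell(h\sw1)\ot h\sw2,\\
\delta(\ls h)\ot\rs h&=\ls{h\sw2}\ot Sh\sw1\ot\rs{h\sw2}.
\end{align*}
One can then arrange that $\ell(1)=1\ot1$ \cite{BH}.
\item[(F2)] If $P$ is injective as a comodule and its canonical map is surjective, then $P$ is principal (\cite[Theorem~I]{Schn} and \cite{SS}).
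\item[(F3)] If finitely many surjective morphisms from $P$ onto principal comodule algebras have kernels with zero intersection, then $P$ is principal \cite[Theorem~3.3]{HKMZ}.
\end{itemize}

A \emph{cleaving map} is a unital, colinear, convolution-invertible map $H\to P$. A morphism $\gamma\colon H\to P$ is a cleaving map with inverse $\gamma\circ S$, and is called a \emph{trivialisation}.

\begin{definition}
A \emph{$J$-reduction} of a principal $H$-comodule algebra $P$ is an ideal and $\bH$-subcomodule $I\subseteq P$ such that $\bP:=P/I$ is a principal $\bH$-comodule algebra, and the quotient map $q\colon P\to\bP$ restricts to an isomorphism $B\to\bP^{\co\bH}$.
\end{definition}
\noindent
This is the definition used in \cite{HRZ}, with the restriction on $J$ left out. We also refer to $\bP$ or $q$ as the reduction, and identify $\bP^{\co\bH}$ with~$B$.

\subsection{Locally trivial compact quantum principal bundles}

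Here $k=\C$. Let $G$ be a compact quantum group \cite{Wo}, with Hopf $*$-algebra $H=\mathcal O(G)$ and universal C*-algebra $C(G)$. A closed quantum subgroup $K$ is given by a Hopf $*$-ideal $J$, with $\mathcal O(K)=\bH$. Both $H$ and $\bH$ are cosemisimple, so all their comodules are injective.

An action $\delta\colon A\to A\omin C(G)$ on a unital C*-algebra has a dense \emph{Peter--Weyl algebra} $P:=\delta^{-1}(A\ot H)$, whose coinvariants form the fixed-point C*-algebra $B$. The action is free if and only if $P$ is principal (\cite{BDH} and (F2)). We then call $P$ a \emph{$G$-bundle}. Its enveloping C*-algebra $C^*(P)$ has the same Peter--Weyl algebra (see Lemma~\ref{completion}). If $G$ is coamenable, for instance classical, then $C^*(P)=A$, because the averaging map onto $B$ is faithful. A \emph{$K$-reduction} of $P$ is a self-adjoint $J$-reduction.

Let $t\in C_0:=C_0((0,1])$ be the identity function.

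\begin{definition}[{\cite[Definition~3.1]{GHTW}}]
A \emph{local trivialisation} of a $G$-bundle $P$ is a family of colinear $*$-homomorphisms $\rho_0,\dots,\rho_n\colon C_0\ot H\to P$ with $\sum_i\rho_i(t\ot1)=1$. The least such $n$, or $\infty$ if there is none, is the \emph{local-triviality dimension} $\dim^GP$. The bundle is \emph{locally trivial} if $\dim^GP<\infty$. The \emph{weak} variants are obtained by asking only that the sum be invertible.
\end{definition}
\noindent
By the universality of $C(G)$, such maps $\rho_i$ are precisely the restrictions of the equivariant $*$-homomorphisms $C_0\omin C(G)\to A$ considered in \cite{GHTW}. A $*$-preserving morphism $P\to Q$ of $G$-bundles gives $\dim^GQ\le\dim^GP$.

\section{Reductions along arbitrary Hopf ideals}

\subsection{Frames}

We begin with a substitute for a cleaving map that is always available. It is an algebraic relative of the coisometries from which Schwieger and Wagner build factor systems of free actions \cite{SW}.

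\begin{definition}
A \emph{frame} of an $H$-comodule algebra $P$ is a possibly infinite family of pairs of linear maps $\gamma_i,\beta_i\colon H\to P$ such that, for each $h\in H$, almost all $\beta_i(h)$ vanish, and
\[
\delta(\gamma_i(h))=\gamma_i(h\sw1)\ot h\sw2,\qquad
\delta(\beta_i(h))=\beta_i(h\sw2)\ot Sh\sw1,\qquad
\sum_i\beta_i*\gamma_i=\eps .
\]
\end{definition}
\noindent
A cleaving map and its inverse form a one-element frame. For any frame, the maps $\varphi_i(p):=p\sw0\beta_i(p\sw1)$ are left $B$-linear, take values in $B$, and satisfy
\begin{equation}\label{expand}
p=\sum_i\varphi_i(p\sw0)\,\gamma_i(p\sw1).
\end{equation}
In particular, $b=\sum_i\varphi_i(b)\gamma_i(1)$ for $b\in B$. As $\gamma_i(1)\in B$, it follows that
\begin{equation}\label{contract}
B\cap LP=L\quad\text{for every ideal } L\subseteq B.
\end{equation}

\begin{lemma}
A comodule algebra is principal if and only if it has a frame.
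\end{lemma}
\begin{proof}
Given a frame, $\ell(h):=\sum_i\beta_i(h\sw1)\ot\gamma_i(h\sw2)$ satisfies (F1).

Conversely, take a unital $\ell$ as in (F1) and a functional $\lambda$ on $P$ with $\lambda(1)=1$. Then $\xi:=(\lambda\ot\id)\circ\ell$ is unital and colinear. Following Doi \cite{Doi}, put
\[
\nu(p\ot h):=p\sw0\,\xi(S(p\sw1)h).
\]
This map satisfies $\nu\circ\delta=\id$ and $\delta(\nu(p\ot h))=\nu(p\ot h\sw1)\ot h\sw2$. Choose a basis $(e_i)$ of $P$, and define $\beta_i$ and $\gamma_i$ by $\ell(h)=\sum_i\beta_i(h)\ot e_i$ and $\gamma_i(h):=\nu(e_i\ot h)$. These maps have the required finiteness and colinearity properties, and
\[
\sum_i\beta_i(h\sw1)\gamma_i(h\sw2)=\ls h\,\nu\bigl(\delta(\rs h)\bigr)=\eps(h).\qedhere
\]
\end{proof}

The next lemma is well known (cf.\ \cite{Schn,HKMZ}). Frames give a short proof.

\begin{lemma}\label{rigid}
Let $f\colon P\to Q$ be a morphism, with $P$ principal. Then $Q$ is principal, $\ker f=(B\cap\ker f)P$, and $f$ is surjective if and only if $f(B)=Q^{\co H}$. In particular, $f$ is bijective if it is bijective on coinvariants.
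\end{lemma}
\begin{proof}
The map $f$ sends a frame of $P$ to a frame of $Q$, and the corresponding maps $\varphi_i^Q$ satisfy $\varphi_i^Q\circ f=f\circ\varphi_i$. If $f(p)=0$, then $f(\varphi_i(p\sw0))\ot p\sw1=0$, so $p\in(B\cap\ker f)P$ by \eqref{expand}. If $f(B)=Q^{\co H}$, then \eqref{expand} applied in $Q$ shows that $f$ is onto. If $f$ is onto, then each $x\in Q^{\co H}$ equals $\sum_i\varphi_i^Q(x)f(\gamma_i(1))\in f(B)$.
\end{proof}

Two consequences will be used repeatedly. First, \emph{nested $J$-reductions coincide}. Second, for every $J$-reduction $q\colon P\to\bP$, the morphism
\begin{equation}\label{kappa}
\kappa\colon P\longrightarrow\bP\cten H,\qquad p\longmapsto q(p\sw0)\ot p\sw1,
\end{equation}
is an isomorphism, because the coinvariants of its target are $B\ot1$.

\subsection{A criterion for all principal comodule algebras}

With a frame we associate the $B$-valued maps
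\begin{align*}
\tau_{il}(h,b)&:=\varphi_l(\gamma_i(h)b)=\gamma_i(h\sw1)\,b\,\beta_l(h\sw2),\\
\omega_{ijl}(h,g)&:=\varphi_l(\gamma_i(h)\gamma_j(g))=\gamma_i(h\sw1)\gamma_j(g\sw1)\beta_l(h\sw2g\sw2),
\end{align*}
where $h,g\in H$ and $b\in B$. For a cleaving map, they are the weak action and the cocycle of the associated crossed product \cite{DT}. We call the frame \emph{$J$-adapted} if
\[
\tau_{il}(J,B)=0\quad\text{and}\quad\omega_{ijl}(J,H)=0=\omega_{ijl}(H,J)\qquad\text{for all } i,j,l.
\]

\begin{theorem}\label{frames}
Let $P$ be a principal $H$-comodule algebra. If $(\gamma_i,\beta_i)_i$ is a $J$-adapted frame, then $I:=\sum_iB\gamma_i(J)$ is a $J$-reduction, and the frame descends to a frame of $P/I$. Every frame of every $J$-reduction arises in this way from exactly one $J$-adapted frame. In particular, $P$ has a $J$-reduction if and only if it has a $J$-adapted frame.
\end{theorem}
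\begin{proof}
Take an adapted frame, and consider the left $B$-linear $\bH$-colinear map
\[
\Lambda=(\Lambda_l)_l\colon P\longrightarrow\bigoplus_lB\ot\bH,\qquad
\Lambda_l(p):=\varphi_l(p\sw0)\ot\pi(p\sw1).
\]
It satisfies
\begin{align*}
\Lambda_l(\gamma_i(h)b)&=\tau_{il}(h\sw1,b)\ot\pi(h\sw2),\\
\Lambda_l(\gamma_i(h)\gamma_j(g))&=\omega_{ijl}(h\sw1,g\sw1)\ot\pi(h\sw2g\sw2).
\end{align*}
Since $\Delta(J)\subseteq J\ot H+H\ot J$, the first expression vanishes if $h\in J$, and the second vanishes if $h\in J$ or $g\in J$. In particular, $I\subseteq\ker\Lambda$. If $\Lambda(p)=0$, then $\varphi_l(p\sw0)\ot p\sw1\in B\ot J$ for all $l$, so $p\in I$ by \eqref{expand}. Hence $I=\ker\Lambda$. Thus $I$ is an $\bH$-subcomodule containing
\[
\gamma_i(J)B,\qquad\gamma_i(J)\gamma_j(H),\qquad\gamma_i(H)\gamma_j(J).
\]
As $P=\sum_iB\gamma_i(H)$, the first two inclusions give $IP\subseteq I$. The third gives $PI=\sum_jP\gamma_j(J)\subseteq I$. Therefore $\bP:=P/I$ is an $\bH$-comodule algebra, and each $\gamma_i$ descends to a colinear map $\bar\gamma_i\colon\bH\to\bP$.

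Applying the counit to $\Lambda_l$, we get $\varphi_l(I)=0$, so $\varphi_l$ descends to $\bar\varphi_l\colon\bP\to B$. By \eqref{expand}, we have $I\cap B=0$, and every coinvariant $x\in\bP$ equals $\sum_l\bar\varphi_l(x)\bar\gamma_l(1)\in q(B)$. Hence $\bP^{\co\bH}=B$.

The colinear map $\bP\to\bigoplus_lB\ot\bH$ induced by $\Lambda$ has a colinear left inverse, given on the $l$-th summand by $b\ot\bar h\mapsto b\bar\gamma_l(\bar h)$. So $\bP$ is a direct summand of a cofree comodule, and hence injective. Its canonical map is surjective because that of $P$ is. By (F2), $\bP$ is principal, and $I$ is a $J$-reduction.

To see that $\beta_l$ descends, take $h\in J$. The canonical map of $\bP$ sends the element $\sum_iq(\beta_i(h\sw1))\ot_Bq(\gamma_i(h\sw2))$ to $1\ot\pi(h)=0$, so this element is zero. Applying $x\ot y\mapsto x\bar\varphi_l(y)$ to it, we obtain
\[
0=\sum_iq\bigl((\beta_i*\gamma_i*\beta_l)(h)\bigr)=q(\beta_l(h)).
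\]

Conversely, let $q\colon P\to\bP$ be a $J$-reduction with a frame $(\bar\gamma_i,\bar\beta_i)_i$. A frame of $P$ descending to it must satisfy
\begin{equation}\label{lift}
\kappa(\gamma_i(h))=\bar\gamma_i(\pi(h\sw1))\ot h\sw2,\qquad
\kappa(\beta_i(h))=\bar\beta_i(\pi(h\sw2))\ot Sh\sw1 .
\end{equation}
The right-hand sides lie in $\bP\cten H$, so these formulas define maps $\gamma_i$ and $\beta_i$. They have the required finiteness and colinearity properties, and they form a frame because
\[
\sum_i\bar\beta_i(\pi(h\sw2))\bar\gamma_i(\pi(h\sw3))\ot S(h\sw1)h\sw4=\eps(h)\,1\ot1 .
\]
Moreover, $q\circ\gamma_i=\bar\gamma_i\circ\pi$ and $q\circ\beta_i=\bar\beta_i\circ\pi$. Hence $q(\tau_{il}(h,b))$ and $q(\omega_{ijl}(h,g))$ depend on $h$ and $g$ only through $\pi(h)$ and $\pi(g)$. As $q$ is injective on $B$, the frame is adapted. The reduction it defines is contained in $\ker q$, so the two are equal.
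\end{proof}

\subsection{Piecewise-trivial and piecewise-cleft comodule algebras}

Let $L_1,\dots,L_N$ be ideals of $B$. Put $B_i:=B/L_i$ and $B_{ij}:=B/(L_i+L_j)$. The ideals form a \emph{complete covering} if the natural map
\[
B\longrightarrow\Bigl\{(b_i)_i\in\prod_iB_i\;\Big|\;b_i\text{ and }b_j\text{ agree in }B_{ij}\text{ for all } i,j\Bigr\}
\]
is bijective. The coverings used in \cite{HRZ} have zero intersection and generate a distributive lattice, and all such coverings are complete \cite{CM}.

A \emph{piecewise cleaving} of a principal comodule algebra $P$ over $(L_i)_i$ consists of surjective morphisms $\pi_i\colon P\to P_i$ with $B\cap\ker\pi_i=L_i$, and cleaving maps $\gamma_i\colon H\to P_i$. It is a \emph{piecewise trivialisation} if all $\gamma_i$ are algebra maps. By Lemma~\ref{rigid} and \eqref{contract}, we have $\ker\pi_i=L_iP$, and the coinvariants of $P_i$ and $P_{ij}:=P/(L_i+L_j)P$ are $B_i$ and $B_{ij}$. Let $\pi^i_j\colon P_i\to P_{ij}$ be the quotient maps. The transition functions, weak actions and cocycles are
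\begin{gather*}
T_{ij}:=(\pi^i_j\circ\gamma_i)*(\pi^j_i\circ\gamma_j^{-1})\colon H\longrightarrow B_{ij},\\
h\triangleright_ib:=\gamma_i(h\sw1)\,b\,\gamma_i^{-1}(h\sw2),\qquad
\omega_i(h,g):=\gamma_i(h\sw1)\gamma_i(g\sw1)\gamma_i^{-1}(h\sw2g\sw2).
\end{gather*}

\begin{theorem}\label{piecewise}
Let $P$ be a principal $H$-comodule algebra, and let $(L_i)_i$ be a complete covering of $B$. Then $P$ has a $J$-reduction that is piecewise trivial over $(L_i)_i$ if and only if it has a piecewise trivialisation over $(L_i)_i$ with
\begin{equation}\label{hrz}
T_{ij}(J)=0\quad\text{and}\quad J\triangleright_iB_i=0\qquad\text{for all } i,j.
\end{equation}
The same holds for piecewise-cleft reductions and piecewise cleavings, with the additional condition $\omega_i(J,H)=0=\omega_i(H,J)$ for all $i$.
\end{theorem}
\begin{proof}
For a trivialisation, $\omega_i(h,g)=\eps(hg)$, so the additional condition is automatic. We treat both cases together.

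Suppose that the conditions hold. Then $(\gamma_i,\gamma_i^{-1})$ is an adapted frame of $P_i$, and its image is an adapted frame of $P_{ij}$. By Theorem~\ref{frames}, both $I_i:=B_i\gamma_i(J)$ and $\pi^i_j(I_i)$ are $J$-reductions. For $h\in J$,
\[
\pi^i_j(\gamma_i(h))=T_{ij}(h\sw1)\,\pi^j_i(\gamma_j(h\sw2))\in\pi^j_i(I_j).
\]
By symmetry, $\pi^i_j(I_i)=\pi^j_i(I_j)=:I_{ij}$.

Put $I:=\bigcap_i\pi_i^{-1}(I_i)$. By (F3), applied to the surjections $P/I\to P_i/I_i$, the $\bH$-comodule algebra $P/I$ is principal. Since $B\cap\pi_i^{-1}(I_i)=L_i$, we have $B\cap I=0$. A coinvariant $x\in P/I$ has images $b_i\in(P_i/I_i)^{\co\bH}=B_i$, and these agree in $(P_{ij}/I_{ij})^{\co\bH}=B_{ij}$. By completeness, they come from some $b\in B$, and then $x=b+I$. Thus $I$ is a $J$-reduction. By Theorem~\ref{frames}, $\gamma_i$ and $\gamma_i^{-1}$ descend to maps $\bH\to P_i/I_i$. These give a piecewise cleaving of $P/I$, which is a trivialisation if the original one is.

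Conversely, let $q\colon P\to\bP$ be a $J$-reduction with a piecewise cleaving $\bar\pi_i\colon\bP\to\bP_i$, $\bar\gamma_i\colon\bH\to\bP_i$. By Lemma~\ref{rigid}, the morphism
\[
\pi_i:=(\bar\pi_i\ot\id)\circ\kappa\colon P\longrightarrow P_i:=\bP_i\cten H
\]
is surjective, with kernel $L_iP$. As $q(L_iP)=L_i\bP$, the map $q$ induces surjections $q_i\colon P_i\to\bP_i$ and $q_{ij}\colon P_{ij}\to\bP_{ij}$. They are the identity on $B_i$ and $B_{ij}$, so they are $J$-reductions.

Lift $(\bar\gamma_i,\bar\gamma_i^{-1})$ to an adapted frame $(\gamma_i,\beta_i)$ of $P_i$. By \eqref{lift}, we also have $\gamma_i*\beta_i=\eps$, and $\gamma_i$ is unital, and multiplicative whenever $\bar\gamma_i$ is. Adaptedness gives the conditions on $\triangleright_i$ and $\omega_i$. Finally, $q_{ij}\circ T_{ij}$ factors through $\pi$ and $q_{ij}$ is injective on $B_{ij}$, so $T_{ij}(J)=0$.
\end{proof}

\section{Reductions of locally trivial compact quantum principal bundles}

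\subsection{Transition functions}

Let $\rho=(\rho_0,\dots,\rho_n)$ be a local trivialisation, possibly weak, of a $G$-bundle $P$. The elements $a_i:=\rho_i(t\ot1)\in B$ need not be central, and there are no algebras of overlaps. We therefore let the transition functions depend on an element of the base, and define
\[
T_{ij}(h,b):=\rho_i(t\ot h\sw1)\,b\,\rho_j(t\ot Sh\sw2)\in B,\qquad h\in H,\ b\in B.
\]
For a classical bundle with transition functions $g_{ij}$, this is $a_ia_jb\cdot(h\circ g_{ij})$. In general, $T_{ij}(\,\cdot\,,1)$ and $T_{ii}$ correspond to the two kinds of data in \eqref{hrz}. We show in Section~\ref{literal} that these special values do not suffice. Call $\rho$ \emph{$K$-adapted} if $T_{ij}(J,B)=0$ for all $i,j$.

\begin{theorem}\label{main}
Let $K$ be a closed quantum subgroup of a compact quantum group $G$, and let $P$ be a $G$-bundle. Then $P$ has a $K$-reduction $\bP$ with $\dim^K\bP\le n$ if and only if it has a $K$-adapted local trivialisation $\rho_0,\dots,\rho_n$.

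More precisely, a $K$-adapted $\rho$ defines the $K$-reduction $I_\rho:=\sum_iB\rho_i(t\ot J)$, and descends to a local trivialisation of $P/I_\rho$. This is a bijection between $K$-adapted local trivialisations of $P$ and $K$-reductions equipped with a local trivialisation. The same statements hold for the weak variants.
\end{theorem}

\subsection{A proof of the main theorem}

First we check that reductions stay within the C*-algebraic world. The point is positivity. Once it is known, the completion procedure is the usual one (cf.\ \cite{DY}).

\begin{lemma}\label{completion}
Let $P$ be a principal $H$-comodule $*$-algebra with a C*-norm in which $B$ is complete, and let $I$ be a self-adjoint $J$-reduction. Then $\bP=P/I$ embeds in its enveloping C*-algebra $C^*(\bP)$, and is the Peter--Weyl algebra of a free $K$-action on it. In particular, taking $J=0$, such a $P$ is a $G$-bundle.
\end{lemma}
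\begin{proof}
Choose representatives $v$ of the irreducible unitary corepresentations of $\bH$, in bases in which the orthogonality relations for the Haar state \cite{Wo} read
\[
\mathsf h_K(v_{kj}v'^{\,*}_{lm})=\delta_{vv'}\delta_{kl}\delta_{jm}\lambda^v_j,\qquad\lambda^v_j>0.
\]
A \emph{$v$-row} is a row $x=(x_j)_j$ over $\bP$ with $\delta(x_j)=\sum_kx_k\ot v_{kj}$. For such a row, $xx^*=\sum_jx_jx_j^*$ lies in $B$. As $\pi$ is onto, $H$ has a unitary corepresentation $u$ with $\pi(u)=v\oplus w$ for some $w$. The elements
\[
y_j:=\kappa^{-1}\Bigl(\sum_{k\le\dim v}x_k\ot u_{kj}\Bigr)\in P,\qquad j\le\dim u,
\]
satisfy $\sum_jy_jy_j^*=xx^*$. Hence $xx^*$ is positive in $B$, and it vanishes only if $x=0$.

Put $E:=(\id\ot\mathsf h_K)\circ\delta\colon\bP\to B$. Every $p\in\bP$ is a finite sum $\sum_{v,j}x^{v,j}_j$, where $x^{v,j}$ is a $v$-row. Then
\[
E(pp^*)=\sum_{v,j}\lambda^v_j\,x^{v,j}(x^{v,j})^*.
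\]
So $E(pp'^*)$ is a positive-definite left $B$-valued inner product on $\bP$. For a $v$-row $x$, the element $\|xx^*\|-x_jx_j^*$ is a sum of elements of the form $zz^*$. Therefore $x_j$ has norm at most $\|xx^*\|^{1/2}$, both in every $*$-representation and as an operator of right multiplication. Right multiplication thus gives a C*-norm on $\bP$, and $C^*(\bP)$ exists and contains~$\bP$.

The coaction and $E$ extend to $C^*(\bP)$. The fixed-point algebra is the range of $E$, which is $B$ because $B$ is complete. By Lemma~\ref{rigid}, the inclusion of $\bP$ in the Peter--Weyl algebra is bijective. The action is free because $\bP$ is principal.
\end{proof}

A $K$-reduction thus extends to an equivariant surjection $C^*(P)\to C^*(\bP)$. Conversely, suppose that a $K$-equivariant $*$-homomorphism $C^*(P)\to\bar A$ maps $B$ bijectively onto the fixed points. The image of $P$ is principal by (F2), so it is a $K$-reduction, and it is the Peter--Weyl algebra of $\bar A$ by Lemma~\ref{rigid}. For classical groups, our reductions are therefore those of \cite[Definition~3.1]{Wa}.

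\begin{lemma}\label{descend}
If $\rho$ is a $K$-adapted weak local trivialisation, then $I_\rho$ is a $K$-reduction containing $\rho_i(C_0\ot J)$ for all $i$.
\end{lemma}
\begin{proof}
The element $c:=\sum_ia_i^3\in B$ is invertible. Indeed, a state vanishing on $c$ would vanish on every $a_i$, and hence on the positive invertible element $\sum_ia_i$. Consequently,
\[
\gamma_i(h):=\rho_i(t\ot h),\qquad\beta_i(h):=c^{-1}\rho_i(t^2\ot Sh)
\]
is a frame. We have $\beta_l(h)=c^{-1}a_l\gamma_l(Sh)$ and $\beta_l(hg)=c^{-1}\gamma_l(Sg)\gamma_l(Sh)$, whence
\[
\tau_{il}(h,b)=T_{il}(h,bc^{-1}a_l),\qquad
\omega_{ijl}(h,g)=T_{il}\bigl(h,T_{jl}(g,c^{-1})\bigr).
\]
So the frame is $J$-adapted, and $I_\rho$ is a $J$-reduction by Theorem~\ref{frames}. It is self-adjoint, being the ideal generated by the self-adjoint sets $\gamma_i(J)$.

For $h\in J$, the linear map
\[
C_0\ni f\longmapsto\varphi_l(\rho_i(f\ot h))=\rho_i(f\ot h\sw1)\beta_l(h\sw2)
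\]
is continuous. It sends $t^m$ to $a_i^{m-1}\tau_{il}(h,1)=0$ for every $m\ge1$, so it is zero. As $J$ is a coideal, \eqref{expand} gives
\[
\rho_i(f\ot h)=\sum_l\varphi_l\bigl(\rho_i(f\ot h\sw1)\bigr)\gamma_l(h\sw2)\in I_\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{ascend}
Let $q\colon P\to\bP$ be a $K$-reduction, and let $\bar\rho$ be a weak local trivialisation of $\bP$. There is a unique weak local trivialisation $\rho$ of $P$ with $q\circ\rho_i=\bar\rho_i\circ(\id\ot\pi)$. It is $K$-adapted, and $I_\rho=\ker q$.
\end{lemma}
\begin{proof}
Colinearity forces
\[
\rho_i(f\ot h)=\kappa^{-1}\bigl(\bar\rho_i(f\ot\pi(h\sw1))\ot h\sw2\bigr).
\]
This formula defines colinear $*$-homomorphisms that lift the $\bar\rho_i$ and satisfy $\rho_i(t\ot1)=\bar\rho_i(t\ot1)$ in $B$. The element $q(T_{ij}(h,b))$ depends on $h$ only through $\pi(h)$, and $q$ is injective on $B$. Hence $\rho$ is $K$-adapted. The reductions $I_\rho\subseteq\ker q$ are nested, so they are equal.
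\end{proof}

The constructions of Lemmas~\ref{descend} and~\ref{ascend} are mutually inverse, and they do not change the elements $a_i\in B$. They therefore preserve the number of charts and the condition $\sum_ia_i=1$. This proves Theorem~\ref{main}.\qed

\medskip
There is a third, strong, local-triviality dimension in \cite{GHTW}. It is defined by means of the joins $E_0^G:=C(G)$ and
\[
E_n^G:=\bigl\{z\in C\bigl([0,1],E_{n-1}^G\omin C(G)\bigr)\;\big|\;z(0)\in\delta(E_{n-1}^G),\ z(1)\in1\ot C(G)\bigr\},
\]
with $G$ acting on the last leg. They carry local trivialisations $\rho^n$, given by $\rho^0_0(f\ot h):=f(1)h$ and, for $i<n$, by
\[
\rho^n_i(f\ot h)(x):=\delta\bigl(\rho^{n-1}_i(f((1-x)\,\cdot\,)\ot h)\bigr),\qquad
\rho^n_n(f\ot h)(x):=f(x)\,1\ot h.
\]
Call a local trivialisation of $P$ \emph{strong} if it is the image of $\rho^n$ under an equivariant unital $*$-homomorphism $E_n^G\to C^*(P)$. The least such $n$ is the strong dimension.

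\begin{corollary}
If $G$ is coamenable, Theorem~\ref{main} also holds for the strong variants.
\end{corollary}
\begin{proof}
The map $\pi$ induces $K$-equivariant maps $\Pi_n\colon E_n^G\to E_n^K$ compatible with the trivialisations $\rho^n$. Let $N_n$ be the closed ideal generated by all $\rho^n_i(t\ot J)$. We show by induction that $\Pi_n$ induces an isomorphism $E_n^G/N_n\cong E_n^K$. For $n=0$, this follows from universality. For $n>0$, both sides are $C([0,1])$-algebras, so it suffices to compare fibres. At the endpoints, we get the cases $n-1$ and~$0$.

At an interior point, we use that $C(G)$ and its quotient $C(K)$ are nuclear by coamenability. The quotient of the fibre of $E^G_n$ by the ideal generated by $1\ot J$ is thus $E_{n-1}^G\omin C(K)$. The remaining generators become $z\sw0\ot\pi(z\sw1)$, where $z$ runs through the $\bH$-comodules $\rho^{n-1}_i(t\ot J)$. They generate $N_{n-1}\omin C(K)$, because
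\[
z\ot1=(z\sw0\ot\pi(z\sw1))(1\ot S\pi(z\sw2)).
\]
The quotient is $E_{n-1}^K\omin C(K)$, as required.

If a $K$-adapted $\rho$ is strong, the composition $E_n^G\to C^*(P)\to C^*(P/I_\rho)$ kills $N_n$. Hence $\rho$ descends to a strong trivialisation. Conversely, let $\bar\rho$ come from $\zeta\colon E_n^K\to C^*(\bP)$. The formula $z\mapsto\kappa^{-1}(\zeta(\Pi_n(z\sw0))\ot z\sw1)$ defines a $*$-preserving morphism on the Peter--Weyl algebra of $E_n^G$. It extends to $E_n^G$ by coamenability, and sends $\rho^n$ to the lift of~$\bar\rho$.
\end{proof}

\subsection{The local triviality of reductions}

Theorem~\ref{main} describes the locally trivial reductions. We now determine when it decides the reducibility of every locally trivial bundle.

For a $G$-bundle $F$, let $F|_K$ be the Peter--Weyl algebra of the restricted $K$-action on $C^*(F)$. It contains $F$, so its canonical map is surjective, and it is a $K$-bundle by (F2). Put
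\[
d:=\dim^K(H|_K).
\]
This is the local-triviality dimension of $G\to G/K$.

\begin{theorem}\label{range}
The following conditions on the pair $K\subseteq G$ are equivalent:
\begin{enumerate}
\item $d<\infty$;
\item every $K$-reduction of a locally trivial $G$-bundle is locally trivial;
\item every locally trivial $G$-bundle that has a $K$-reduction has a $K$-adapted local trivialisation.
\end{enumerate}
Moreover, every $K$-reduction $\bP$ of a $G$-bundle $P$ satisfies
\begin{equation}\label{bound}
\dim^K\bP+1\le(\dim^GP+1)(d+1).
\end{equation}
\end{theorem}

The substantial implication is $(3)\Rightarrow(1)$. For it, we need a reducible bundle with no good reduction at all. A commutative trivial bundle will not do, since it always has a trivial reduction. We obtain the required rigidity by freely adjoining an element to the base.

\begin{lemma}\label{free}
For every $G$-bundle $F$, there is a $G$-bundle $P$ with $\dim^GP\le\dim^GF$ that has a $K$-reduction, and all of whose $K$-reductions satisfy $\dim^K\bP=\dim^K(F|_K)$.
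\end{lemma}
\begin{proof}
Write $R:=F|_K$ and $C:=R^{\co\bH}$. Let $A'$ be the full unital free product of $C^*(F)$ and $C([0,1])$, with $K$ acting trivially on the second factor. Let $s$ be the identity function in that factor, and let $r\colon A'\to C^*(F)$ be the equivariant retraction with $r(s)=0$. We claim that
\begin{equation}\label{scalar}
z\in A',\quad zs=sz\qquad\Longrightarrow\qquad r(z)\in\C1.
\end{equation}
Represent $C^*(F)$ faithfully and unitally on a Hilbert space, and let $a$ be any positive contraction on that space. For $\lambda\in[0,1]$, extend the representation to $A'$ by $r_\lambda(s):=\lambda a$. The operator $r_\lambda(z)$ is norm continuous in $\lambda$, and commutes with $a$ if $\lambda>0$. Hence $r(z)=r_0(z)$ commutes with $a$. As $a$ is arbitrary, \eqref{scalar} follows.

The Peter--Weyl algebra $P'$ of $A'$ contains $R$, so it is a $K$-bundle by Lemma~\ref{rigid}. Let $B$ be its base, and put $P:=P'\cten H$, with base $B\ot1\cong B$. The coaction of $F$ is a $*$-preserving morphism $\iota\colon F\to P$. Since $P\subseteq A'\omin C(G)$, Lemmas~\ref{rigid} and~\ref{completion} show that $P$ is a $G$-bundle, and $\dim^GP\le\dim^GF$. By cosemisimplicity, $\pi$ splits as a map of left $\bH$-comodules. Hence $\id\ot\eps\colon P\to P'$ is onto, and $P'$ is a $K$-reduction of~$P$.

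Now let $q\colon P\to\bP$ be an arbitrary $K$-reduction, with $\kappa$ as in \eqref{kappa}. By Lemma~\ref{completion}, $q\circ\iota$ extends to $C^*(F)\to C^*(\bP)$, and then restricts to a $*$-preserving morphism $j\colon R\to\bP$. Thus $\dim^K\bP\le\dim^KR$. To construct a morphism in the opposite direction, we first prove that the $*$-endomorphism
\[
\psi:=r\circ j|_C\colon C\longrightarrow C
\]
is bijective.

Let $D:=\{y\in H\mid\pi(y\sw1)\ot y\sw2=1\ot y\}$. This is a $*$-subalgebra and a right subcomodule of $H$. As in the Hopf--Galois Reduction Theorem, consider
\[
f\colon D\longrightarrow P,\qquad f(y):=\kappa^{-1}(1\ot y).
\]
Its values commute with the base, and in particular with $s\ot1$. By \eqref{scalar}, we can write $(r\ot\id)(f(y))=1\ot\theta(y)$. This element lies in $R\cten H$, so $\theta(y)\in D$. Thus $\theta$ is a colinear unital $*$-endomorphism of $D$. It therefore preserves the Haar state, and acts unitarily on each of the finite-dimensional isotypic components of $D$. By the compactness of unitary groups, on any finite sum of these components there is a sequence of positive powers of $\theta$ converging to the identity.

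Averaging over $K$ shows that $F\cap C$ is dense in $C$. For $x\in F\cap C$, the element $W(x):=x\sw0\ot Sx\sw1$ lies in $F\ot D$, and
\[
\kappa\bigl(\iota(x\sw0)f(Sx\sw1)\bigr)=j(x\sw0)\ot x\sw1Sx\sw2=j(x)\ot1.
\]
So $\iota(x\sw0)f(Sx\sw1)$ is the element $j(x)$ of the base. Applying $r\ot\eps$, we obtain
\[
\psi(x)=(\id\ot\eps\theta)(W(x))\in F\cap C.
\]
Colinearity gives $\theta(y)=\eps(\theta(y\sw1))y\sw2$. It follows that
\[
W(\psi(x))=x\sw0\ot Sx\sw1\,\eps(\theta(Sx\sw2))=(\id\ot\theta)(W(x)),
\]
and hence $\psi^m(x)=(\id\ot\eps\theta^m)(W(x))$ for all $m$. Consequently, $x$ is the limit of a sequence of elements $\psi^m(x)$ with $m\ge1$. Since $\psi$ is contractive, this gives $\|\psi(x)\|=\|x\|$. It also shows that $x$ lies in the closure of $\psi(C)$. So $\psi$ is an isometry with dense range, and is bijective.

Finally, put $L:=B\cap\ker r$. By Lemma~\ref{rigid}, $LP$ is the kernel of $r\ot\id\colon P\to R\cten H$. Hence $L\bP=q(LP)$ is a self-adjoint ideal and a subcomodule of $\bP$. By Lemma~\ref{rigid} and \eqref{contract}, the coinvariants of $\bP/L\bP$ are $B/L$, which $r$ identifies with $C$. On coinvariants, the morphism $R\to\bP/L\bP$ induced by $j$ is $\psi$. By Lemma~\ref{rigid}, it is an isomorphism. We obtain a $*$-preserving morphism $\bP\to R$, so $\dim^KR\le\dim^K\bP$.
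\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Inequality \eqref{bound} is the usual estimate obtained by composing charts. Let $(\rho_i)$ and $(\sigma_j)$ be local trivialisations of $P$ and $H|_K$, extended to the C*-completions. Define $m\colon C_0\to C_0\omin C_0$ by $m(f)(x,y):=f(xy)$. The maps $\rho_i\circ(\id\ot\sigma_j)\circ(m\ot\id)$ are $K$-equivariant $*$-homomorphisms into $C^*(P)$, and their values at $t\ot1$ add up to
\[
\sum_i\rho_i\Bigl(t\ot\sum_j\sigma_j(t\ot1)\Bigr)=1.
\]
Composing them with $C^*(P)\to C^*(\bP)$ proves \eqref{bound}, and hence $(1)\Rightarrow(2)$.

Theorem~\ref{main} gives $(2)\Rightarrow(3)$. For $(3)\Rightarrow(1)$, apply Lemma~\ref{free} to $F=H$. It yields a reducible bundle of dimension $0$ whose $K$-reductions all have dimension $d$. By (3) and Theorem~\ref{main}, one of them is locally trivial, so $d<\infty$.
\end{proof}

If $G$ is a compact group and $K$ is a Lie group, then $d<\infty$ by Gleason's theorem \cite{Gl}. In this case, a locally trivial bundle over any unital C*-algebra is reducible if and only if it has a $K$-adapted local trivialisation.

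The bound \eqref{bound} is attained for every value of $\dim^GP$, even if one may choose the reduction. Take $G=U(1)$ and $K=\{\pm1\}$, so that $d=1$, and let $F$ be the Peter--Weyl algebra of $C(S^{2n+1})$. Then $\dim^GF\le n$, whereas $\dim^K(F|_K)=2n+1$ by the Borsuk--Ulam theorem. For the bundle $P$ of Lemma~\ref{free}, every reduction has dimension $2n+1$, and \eqref{bound} forces $\dim^GP=n$.

\section{A Borel reduction and three counterexamples}

\subsection{The quantum-plane frame bundle}

Let $H=\mathcal O(GL_q(2))$, with matrix of generators $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and let $P=\mathcal O(\C_q^2)\rtimes H$ be the frame bundle of \cite[Section~4]{HRZ}. It is shown there that $P$ does not reduce to $SL_q(2)$ when $q^3\ne1$.

In the defining action, $b$ annihilates both generators of the quantum plane. Since $\Delta(b)=a\ot b+b\ot d$, it annihilates the whole algebra. The ideal $J=(b)$ is a Hopf ideal with $S(J)=J$, and it defines a quantum Borel subgroup. By Theorem~\ref{piecewise} with $N=1$, the frame bundle reduces to this subgroup for every~$q$.

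For $q$ not a root of unity, this $J$ violates the hypothesis of \cite{HRZ}. Indeed, $H$ is then cosemisimple. A non-zero $\bH$-coinvariant vector in a simple comodule is an extremal weight vector of weight zero, so the comodule is trivial. Hence ${}^{\co\bH}H=\C$. The canonical map $H\ot H\to\bH\ot H$ is a bijection followed by $\pi\ot\id$, so it is not injective.

\subsection{An incomplete covering}

In Theorem~\ref{piecewise}, completeness cannot be weakened to $\bigcap_iL_i=0$. Let $M$ be the algebra of triples $f=(f_1,f_2,f_3)\in k[x]^3$ with a common value $f(0)$ at zero. The functional $\partial f:=f_1'(0)+f_2'(0)+f_3'(0)$ is a derivation at that point. Therefore
\[
P:=\bigoplus_{n\in\Z}\{f\in M\mid\partial f=nf(0)\}\,u^n\subseteq M[u,u^{-1}]
\]
is a comodule algebra over $H=k[u,u^{-1}]$. The three coordinate projections map $P$ onto $P_i=k[x]\ot H$, so $P$ is principal by (F3).

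For $i\ne j$, we have $L_i+L_j=\{f\in B\mid f(0)=0\}$. Hence evaluation at zero identifies $P_{ij}$ with $H$. The trivialisations $\gamma_i(u):=u$ have $T_{ij}=\eps$ and trivial actions, so \eqref{hrz} holds for $J=\ker\eps$. By \eqref{kappa}, a $J$-reduction would give $P\cong B\ot H$, and hence an invertible element of degree one. There is no such element, because the units of $M$ are non-zero constants, and these do not satisfy $\partial f=f(0)$.

\subsection{The literal transcription of the piecewise criterion}\label{literal}

The direct analogue of \eqref{hrz} for a local trivialisation is
\begin{equation}\label{naive}
T_{ij}(J,1)=0\quad\text{and}\quad T_{ii}(J,B)=0\qquad\text{for all } i,j.
\end{equation}
It does not imply reducibility, even for $G=\Z/2\Z$ and trivial $K$. Let
\[
B:=\{b\in C([-1,1],M_2(\C))\mid b(0)\text{ is diagonal}\}.
\]
Let $\alpha$ be the automorphism of $B$ that changes the sign of the off-diagonal entries on $[-1,0]$. Consider the crossed product $P=B\oplus Bu$, where $u$ is a self-adjoint unitary implementing $\alpha$, with the dual action. We also write $u$ for the non-trivial group-like element of $H$, so that $J=\C(u-1)$.

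The constant diagonal rank-one projections $e_0,e_1\in B$ commute with $u$. Hence $\rho_i(f\ot u^m):=f(1)e_iu^m$ is a local trivialisation. It satisfies
\[
T_{ij}(u-1,b)=e_i(\alpha(b)-b)e_j,
\]
so \eqref{naive} holds. A reduction $q\colon P\to B$ would give a unitary $z=q(u)$ with $zb=\alpha(b)z$ for all $b\in B$. Then $z(x)$ would be a multiple of $\operatorname{diag}(1,1)$ for $x>0$, and a multiple of $\operatorname{diag}(1,-1)$ for $x<0$. Continuity gives $z(0)=0$, which is impossible.

\subsection{The dual of the Heisenberg group}

The conditions of Theorem~\ref{range} can fail even when $G$ is coamenable and $K$ is a torus. Let $\Gamma$ be the integer Heisenberg group, and put $H=\C\Gamma$. The abelianisation $\Gamma\to\Z^2$ defines a subgroup $K=\mathbb T^2$.

There is a $K$-equivariant surjection of $C(G)=C^*(\Gamma)$ onto an irrational rotation algebra, with unitary generators $U$ and $V$. Let $\rho$ be a colinear $*$-homomorphism from $C_0\ot\C\Z^2$ to that algebra, and let $u,v$ be the generators of $\Z^2$. Then $\rho(t\ot u)$ and $\rho(t\ot v)$ are commuting scalar multiples of $U$ and $V$, and both have norm $\|\rho(t\ot1)\|$. Since $UV\ne VU$, this norm is zero. So the rotation algebra has no local trivialisation, and $d=\infty$.

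By Lemma~\ref{free} and Theorem~\ref{main}, there is a trivial $G$-bundle that reduces to $\mathbb T^2$ but has no $\mathbb T^2$-adapted local trivialisation. Thus the local triviality of the reduction cannot be omitted from Theorem~\ref{main}. Reductions of this kind are still described by Theorem~\ref{frames}.

\end{document}
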